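\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\trans}{^\top}
\newcommand{\twobytwo}[4]{\bigl(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\bigr)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Bhattacharya--Friedland--Peled Theorem\\ for Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhattacharya, Friedland and Peled showed that, for certain $p$, $q$ and $e$, a complete bipartite graph with one edge deleted is the unique maximizer of the largest eigenvalue among the noncomplete subgraphs of $K_{p,q}$ with $e$ edges. We give a short self-contained proof of their theorem, including uniqueness. It rests on one inequality, which is read off from the eigenvector equations.
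\end{abstract}

\section{Introduction}

This note gives a short proof of the main result of Bhattacharya, Friedland and Peled \cite{BFP}. That result concerns a bipartite version of the Brualdi--Hoffman problem \cite{BH,Row} of maximizing the largest eigenvalue of a graph with a given number of edges.

Throughout, $G=(V\cup W,E)$ is a finite simple bipartite graph without isolated vertices. We write $V=\{v_1,\ldots,v_m\}$, $n=\#W$, $e=\#E$ and $d_i=\deg v_i$. We call $G$ \emph{noncomplete} if $e<mn$. The largest adjacency eigenvalue $\lm(G)$ is at most $\sqrt e$, and only complete bipartite graphs reach this value. It is therefore natural to exclude them. For $p\leq q$, let $\cK(p,q,e)$ consist of the noncomplete graphs $G$ with $e$ edges, $m\leq p$ and $n\leq q$.

\begin{prob}[\cite{BFP}]\label{prob}
Which graphs maximize $\lm$ on $\cK(p,q,e)$?
\end{prob}

It was conjectured in \cite{BFP} that a maximizer becomes complete bipartite when a suitable vertex is deleted. See \cite{LW} for the range $e>pq-p$, and \cite{CLW} for counterexamples to the general conjecture.

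The main result of \cite{BFP}, Theorem~8.1 there, deals with $e=rl+r-1$. Let $G_{r,l+1}$ be $K_{r,l+1}$ with one edge deleted. The theorem says that $G_{r,l+1}$ is the only solution of Problem~\ref{prob}, under conditions on $p$ and $q$ which we recall in Theorem~\ref{thm:main}. The original proof first reduces the problem to chain graphs, that is, graphs in which the neighborhoods of the $v_i$ are nested. It then passes by convexity to matrices of rank two, and solves a minimization problem in four real variables.

The closest later work is by Cheng, Fan and Weng \cite[\S4]{CFW}. With no restriction on $p$ and $q$, they show that a noncomplete graph with $e$ edges and $\lm(G)\geq\lm(G_{r,l+1})$ is a complete bipartite graph with an edge deleted or a pendant edge added. The theorem then follows by comparing these graphs. Their argument uses the reduction to chain graphs, the degree sequence bound of Liu and Weng \cite{LW}, and a case analysis of Ferrers diagrams.

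The proof given here needs none of these steps. We show directly that every noncomplete $G$ with $\mu=\lm(G)^2>e-1$ satisfies
\begin{equation}\label{eq:key}
\mu(e-\mu)\geq (m-1)(n-1).
\end{equation}
The theorem then follows from an algebraic identity in $m$ and $n$.

The idea of comparing graphs through the quantity $\mu(e-\mu)$ comes from \cite[\S\S4--5]{BFP}, where (\ref{eq:key}) is obtained for chain graphs with two distinct degrees on each side. Our proof of (\ref{eq:key}) begins with the standard bound on $\lm(G)^2$ by the largest sum of degrees over a neighborhood \cite{FMS}. For earlier eigenvector estimates in chain graphs see \cite{AFST}.

In \S\ref{sec:prelim} we recall the matrix of common neighbors and compute $\lm(G_{r,l+1})$. In \S\ref{sec:est} we prove (\ref{eq:key}), and in \S\ref{sec:main} we deduce the theorem.

\section{Preliminaries}\label{sec:prelim}

Write the adjacency matrix of $G$ as $\twobytwo{0}{A}{A\trans}{0}$, with $A$ of size $m\times n$, and put $M=AA\trans$. The largest eigenvalue of $M$ is $\lm(G)^2$, and it has a nonnegative eigenvector because $M$ is nonnegative. The entry $M_{i,j}$ counts the common neighbors of $v_i$ and $v_j$. Hence
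\begin{equation}\label{eq:M}
M_{i,j}\leq d_j,
\end{equation}
with equality exactly when every neighbor of $v_j$ is a neighbor of $v_i$.

The eigenvalue of the extremal graph is known \cite[\S4]{BFP}; we include the computation.

\begin{prop}\label{prop:ext}
Let $r\geq2$, $l\geq1$, $e=rl+r-1$ and $\mu_*=\lm(G_{r,l+1})^2$. Then $\mu_*(e-\mu_*)=(r-1)l$ and $\mu_*>e-1$.
\end{prop}

\begin{proof}
Take $V$ to be the side with $r$ vertices. Then $A$ has only two distinct rows, so $M$ has rank at most $2$. Its trace is $e$, and its nonzero $2\times2$ principal minors are $r-1$ copies of $\det\twobytwo{l+1}{l}{l}{l}=l$. So $\mu_*$ is the larger root of $t^2-et+(r-1)l$. At $t=e-1$ this polynomial equals $2-r-l<0$.
\end{proof}

\begin{rem}
We shall not use the chain graph theorem \cite[Theorem~3.1]{BFP}, but it too follows from (\ref{eq:M}). The chain graph with degrees $d_1,\ldots,d_m$ has the positive matrix $M'=(\min(d_i,d_j))$, and any $G$ with these degrees on $V$ has $0\leq M\leq M'$ entrywise. By the Perron--Frobenius theorem, $\lm(M)<\lm(M')$ unless $M=M'$, that is, unless the neighborhoods of the $v_i$ are nested. So the chain graph is the unique maximizer of $\lm$ for the given degrees.
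\end{rem}

\section{An Estimate of the Largest Eigenvalue}\label{sec:est}

\begin{theo}\label{thm:est}
Let $G$ be noncomplete, and assume that $\mu=\lm(G)^2>e-1$. Then $\mu(e-\mu)\geq(m-1)(n-1)$.
\end{theo}

\begin{proof}
Let $\x$ be a nonnegative eigenvector of $M$ for $\mu$. Scale $\x$ and number the vertices so that $x_1=\max_i x_i=1$. By (\ref{eq:M}),
\[
e-1<\mu=\sum_j M_{1,j}x_j\leq\sum_j M_{1,j}\leq\sum_j d_j=e.
\]
The sum $\sum_j M_{1,j}$ is an integer, so it equals $e$, and $M_{1,j}=d_j$ for all $j$. As $W$ has no isolated vertex, $v_1$ is adjacent to all of $W$.

Let $v_1,\ldots,v_k$ be all the vertices adjacent to the whole of $W$. Since $G$ is noncomplete, $1\leq k\leq m-1$. Each of the first $k$ rows of $M$ equals $(d_1,\ldots,d_m)$, and therefore
\begin{equation}\label{eq:full}
x_1=\cdots=x_k=1,\qquad \mu=\sum_j d_jx_j.
\end{equation}
Subtract the $i$th equation of $\mu\x=M\x$ from the first. This gives
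\begin{equation}\label{eq:diff}
\mu(1-x_i)=\sum_j(d_j-M_{i,j})x_j\geq k(n-d_i),
\end{equation}
because every term of the sum is nonnegative by (\ref{eq:M}), and each of the first $k$ terms equals $n-d_i$. Now multiply (\ref{eq:diff}) by $d_i$ and sum over $i$. By (\ref{eq:full}) we have $\sum_i d_i(1-x_i)=e-\mu$, so
\[
\mu(e-\mu)\geq k\sum_{i>k}d_i(n-d_i)\geq k(m-k)(n-1)\geq(m-1)(n-1).
\]
The last two steps use $a(b-a)\geq b-1$ for $1\leq a\leq b-1$, first with $(a,b)=(d_i,n)$ and then with $(a,b)=(k,m)$.
\end{proof}

\section{A Proof of the Bhattacharya--Friedland--Peled Theorem}\label{sec:main}

\begin{theo}[{\cite[Theorem~8.1]{BFP}}]\label{thm:main}
Let $e=rl+r-1$, where $r$ and $l$ are integers with $2\leq r\leq l$, and let $p$, $q$ be integers such that either
\begin{enumerate}
\item $r=2$, $2\leq p\leq q$ and $l<q$; or
\item $r\geq3$ and $r\leq p\leq l+1\leq q\leq l+1+\frac{l}{r-1}$.
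\end{enumerate}
Then every $G\in\cK(p,q,e)$ satisfies $\lm(G)\leq\lm(G_{r,l+1})$, with equality exactly when $G\cong G_{r,l+1}$.
\end{theo}

\begin{proof}
Let $G\in\cK(p,q,e)$. We first check that
\begin{equation}\label{eq:size}
mn\geq e+1,\qquad m\geq r,\qquad n\geq r.
\end{equation}
The first inequality says that $G$ is noncomplete. For $r=2$ the other two hold because $G$ is not a star. For $r\geq3$ we have $m,n\leq q\leq l+1+\frac{l}{r-1}=\frac{e}{r-1}$, and then $mn>e$ forces $m,n>r-1$.

Put $\mu=\lm(G)^2$ and $\mu_*=\lm(G_{r,l+1})^2$. It suffices to show that $\mu\geq\mu_*$ implies $G\cong G_{r,l+1}$. In that case $\mu\geq\mu_*>e-1\geq e/2$ by Proposition~\ref{prop:ext}. The function $t(e-t)$ decreases for $t\geq e/2$, so Theorem~\ref{thm:est} and Proposition~\ref{prop:ext} give
\[
(m-1)(n-1)\leq\mu(e-\mu)\leq\mu_*(e-\mu_*)=(r-1)l.
\]
Thus the left side of the identity
\[
r\bigl[(m-1)(n-1)-(r-1)l\bigr]=(m-r)(n-r)+(r-1)(mn-e-1)
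\]
is at most $0$. By (\ref{eq:size}) both terms on the right are nonnegative, so both vanish. Hence one of $m,n$ equals $r$, and $mn=e+1=r(l+1)$. This means that $G$ is $K_{r,l+1}$ with one edge deleted.
\end{proof}

The conditions on $p$ and $q$ entered only through (\ref{eq:size}). So for all $r\geq2$ and $l\geq1$, the conclusion holds for every noncomplete $G$ with $rl+r-1$ edges and at least $r$ vertices on each side.

\begin{thebibliography}{9}

\bibitem{AFST} M. An{\dj}eli\'c, C. M. da Fonseca, S. K. Simi\'c and D. V. To\v{s}i\'c, On bounds for the index of double nested graphs, \emph{Linear Algebra Appl.} 435 (2011), 2475--2490.

\bibitem{BFP} A. Bhattacharya, S. Friedland and U. N. Peled, On the first eigenvalue of bipartite graphs, \emph{Electron. J. Combin.} 15 (2008), R144; arXiv:0809.1615.

\bibitem{BH} R. A. Brualdi and A. J. Hoffman, On the spectral radius of $(0,1)$-matrices, \emph{Linear Algebra Appl.} 65 (1985), 133--146.

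\bibitem{CFW} Y.-J. Cheng, F.-L. Fan and C.-W. Weng, An extending result on spectral radius of bipartite graphs, \emph{Taiwanese J. Math.} 22 (2018), 263--274; arXiv:1509.07586.

\bibitem{CLW} Y.-J. Cheng, C.-A. Liu and C.-W. Weng, Counterexamples of the Bhattacharya--Friedland--Peled conjecture, arXiv:2112.01124.

\bibitem{FMS} O. Favaron, M. Mah\'eo and J.-F. Sacl\'e, Some eigenvalue properties in graphs (conjectures of Graffiti II), \emph{Discrete Math.} 111 (1993), 197--220.

\bibitem{LW} C.-A. Liu and C.-W. Weng, Spectral radius of bipartite graphs, \emph{Linear Algebra Appl.} 474 (2015), 30--43; arXiv:1402.5621.

\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, \emph{Linear Algebra Appl.} 110 (1988), 43--53.

\end{thebibliography}
\end{document}
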